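\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\rmd{\mathrm d}
\newcommand\rmi{\mathrm i}
\newcommand\eps{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Variable-length coupled pendulums: from nonintegrability\\ to a complete list of first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to functional dependence, all real-meromorphic first integrals of the variable-length coupled pendulums. The result holds for all values of the parameters and for any number $n\ge2$ of pendulums. In the presence of gravity, the energy is the only first integral. This settles the infinite family of mass ratios left open by Szumi\'nski, and it excludes even one additional integral where only Liouville integrability had been excluded. Without gravity, the only further integrals are the angular momenta of the rotational symmetries. Hence the system is integrable exactly when gravity and the coupling springs are both absent, and it is never superintegrable. These results follow from a general theorem: on a cone over a flat torus of dimension at least two, with a potential that is analytic and constant at the vertex, every real-meromorphic first integral depends on the energy and the Noether momenta. The proof uses real trajectories passing close to the vertex.
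\end{abstract}

\section{Introduction and motivation}

The swinging Atwood machine is a standard test for methods that detect integrability. It is integrable when the counterweight is three times heavier than the bob~\cite{Tu}, and Casasayas, Nunes and Tufillaro proved that it is nonintegrable for larger mass ratios~\cite{CNT}. The Morales--Ramis theory~\cite{MR}, applied to the first variational equations, leaves an infinite sequence of ratios undecided. Mart\'inez and Sim\'o treated these by higher variational equations~\cite{MS}.

Szumi\'nski~\cite{Sz} introduced a version with three degrees of freedom. Two bobs $m_1,m_2$ hang from pulleys a distance $a$ apart and share one counterweight $M$. A spring $k_1$ acts on the counterweight and a spring $k_2$ joins the bobs. His main theorem says that, for positive $M,m_1,m_2,a$ and gravity $g\ne0$, meromorphic Liouville integrability requires
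\begin{equation}\label{eq:exc}
k_1=k_2=0,\qquad \frac{M}{m_1+m_2}=1+\frac4{N^2+N-4},\quad N=2,3,\dots
\end{equation}
The cases~\eqref{eq:exc} were left open, with numerical evidence of chaos. For $g=a=0$ and $k_1k_2\neq0$, he also proved that the reduced system is nonintegrable at nonzero angular momentum, and he found integrable cases at zero angular momentum. Later work applies the same theory to other models, namely the variable-length double pendulum~\cite{SK} and the machine with a massive string~\cite{SB}. We know of no later result on the model of~\cite{Sz}.

Besides the cases~\eqref{eq:exc}, three questions remain. With three degrees of freedom, a nonintegrable system may still have one additional integral. An obstruction found in complex time does not by itself exclude integrals that exist only on the real phase space. Finally, the case $g=0$, $a>0$ is not treated in~\cite{Sz}. We answer all of these questions, for any number of pendulums and any network of springs.

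The starting point is that the kinetic energy defines a cone over the torus of swing angles. A trajectory that passes close to the vertex is displaced on this torus by the distance $\pi$, in the direction of its angular momentum. With two or more pendulums this direction varies continuously, which prevents a first integral from depending on the angles. A logarithmic term in the change of the momenta then prevents it from depending on any momentum that is not conserved.

Several ingredients are known. The blow-up of the vertex is McGehee's~\cite{Mc}. It was applied to the Atwood machine in~\cite{CNT}, and Shibayama used it to exclude real-meromorphic integrals for a class of homogeneous potentials with two degrees of freedom~\cite{Sh}. The displacement by $\pi$ is familiar from the geometry of cones~\cite{MW}. Approximate integrals and logarithmic terms in transitions near manifolds of equilibria are studied by Duignan and Dullin~\cite{Du,DD}. Expanding an integral in homogeneous terms follows Ziglin~\cite{Zi}, and testing it against the harmonics of the potential follows Poincar\'e, see~\cite{Ko}. Our contribution is the passage formula of Lemma~\ref{lem:pass} and the classification that we derive from it.

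In Sec.~\ref{sec:sys} we describe the model and its motion near the vertex. Sec.~\ref{sec:non} contains the main theorem and its proof. The weightless system is classified in Sec.~\ref{sec:zero}, and Sec.~\ref{sec:sum} gives the conclusions. The Appendix recalls the Briot--Bouquet theorem.

\section{The system and its dynamics}\label{sec:sys}

Let $n\ge2$ bobs of masses $m_i>0$ swing in a vertical plane. They hang from pulleys at the points $a_i$ of a horizontal line, have a common length $\ell$, and are tied to a counterweight $M\ge0$. Bobs $i<j$ are joined by a spring of stiffness $k_{ij}\ge0$ and rest length $|a_i-a_j|$. With $M_t=M+\sum m_i$, the Hamiltonian is
\begin{equation}\label{eq:H}
\begin{split}
H&=\frac{p_\ell^2}{2M_t}+\sum_i\frac{p_{\vartheta_i}^2}{2m_i\ell^2}+V,\\
V&=g\ell\Big(M-\sum_i m_i\cos\vartheta_i\Big)+\frac{k_1}2\ell^2+\sum_{i<j}\frac{k_{ij}}2\big(d_{ij}-|a_i-a_j|\big)^2,
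\end{split}
\end{equation}
where
\[
d_{ij}^2=\ell^2(\cos\vartheta_j-\cos\vartheta_i)^2+(a_j-a_i+\ell\sin\vartheta_j-\ell\sin\vartheta_i)^2 .
\]
The model of~\cite{Sz} is the case $n=2$, with $(\vartheta_1,\vartheta_2)=(\vartheta,\varphi)$, $a=a_2-a_1$ and $k_2=k_{12}$.

In the phase space $\mathcal P$ we have $\ell>0$, and the angles are taken modulo $2\pi$. We remove the points at which a spring of nonzero rest length has $d_{ij}=0$. They have codimension two, so $\mathcal P$ is connected. An upper bound on $\ell$ may be imposed without affecting anything below.

A \emph{real-meromorphic} function on a connected real-analytic manifold is a quotient $F=P/Q$ of real-analytic functions with $Q\not\equiv0$. It is a \emph{first integral} if its derivative along the flow vanishes wherever $Q\neq0$. By analyticity in time, it then has the same value at any two points of an orbit at which $Q\ne0$. We say that $F$ \emph{depends on} $G_1,\dots,G_s$ if $\rmd F\wedge\rmd G_1\wedge\dots\wedge\rmd G_s=0$.

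No regularity is required as $\ell\to0$. A meromorphic function on the complexified phase space, which is a Stein manifold, is a quotient of holomorphic functions. Its real and imaginary parts on $\mathcal P$ therefore belong to our class.

\subsection{The cone and its symmetries}

Put $r=\sqrt{M_t}\,\ell$ and $\theta_i=\sqrt{m_i/M_t}\,\vartheta_i$. In these variables and their conjugate momenta,
\begin{equation}\label{eq:cone}
H=\frac{p_r^2}2+\frac{|p|^2}{2r^2}+V(r,\theta),\qquad V=\sum_{j\ge1}r^jV_j(\theta),
\end{equation}
where $\theta$ lies in a flat torus $\T=\R^n/\Gamma$ and $V$ is analytic near $\{0\}\times\T$. Indeed, if $a_i\ne a_j$, then $d_{ij}$ is analytic at $\ell=0$ and equals $|a_i-a_j|$ there. If $a_i=a_j$, then only $d_{ij}^2$ occurs in $V$.

For the rest of this section, \eqref{eq:cone} is any Hamiltonian of this form, with any lattice $\Gamma$. We write $\nabla$ for the gradient in $\theta$. Consider the decreasing subspaces
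\[
C_j=\{c\in\R^n: c\cdot\nabla V_l\equiv0\text{ for all }l<j\},\qquad C_\infty=\bigcap_jC_j,\qquad s=\dim C_\infty .
\]
The functions $c\cdot p$ with $c\in C_\infty$ are first integrals, called the \emph{Noether momenta}. After an orthogonal change of coordinates, the basis vectors $e_i$ have orders $1\le j_1\le\dots\le j_n\le\infty$ such that
\[
C_j=\operatorname{span}\{e_i:j_i\ge j\}.
\]
Thus $p_{n-s+1},\dots,p_n$ are Noether momenta, while
\begin{equation}\label{eq:f}
\partial_{\theta_i}V=r^{j_i}f_i(\theta)+O(r^{j_i+1}),\qquad f_i=\partial_{\theta_i}V_{j_i},\qquad i\le n-s .
\end{equation}

Fix an energy $E>0$. Rescaling the momenta and the time replaces $V$ by $V/(2E)$ and $E$ by $1/2$, so we assume $E=1/2$. With $w=p/r$ and the new time $\rmd\tau=\rmd t/r$, the equations of motion become
\begin{equation}\label{eq:blow}
r'=rp_r,\qquad \theta'=w,\qquad p_r'=|w|^2-r\partial_rV,\qquad w'=-p_rw-\nabla V,
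\end{equation}
on the level $p_r^2+|w|^2=1-2V$. They extend analytically to $r=0$. For each $\theta_0\in\T$ and each unit vector $u$, they have the solution
\begin{equation}\label{eq:lim}
r=0,\qquad p_r=\tanh\tau,\qquad w=\frac u{\cosh\tau},\qquad\theta=\theta_0+u\arctan(\sinh\tau).
\end{equation}

\subsection{Approximate first integrals}

Where $p_r>0$, let $D=r\,\rmd/\rmd r$ denote differentiation along orbits. Then
\begin{equation}\label{eq:D0}
D\theta=\frac w{p_r},\qquad Dw=-w-\frac{\nabla V}{p_r},\qquad p_r=\sqrt{1-2V-|w|^2}.
\end{equation}
For $\xi\in\T$, regard this as a system for $(\theta-\xi,w)$. Its linear part at the origin is a constant matrix with eigenvalues $0$ and $-1$. By Theorem~\ref{th:BB}, it has an analytic family of solutions
\[
\theta=\Theta(r,\xi)=\xi+O(r),\qquad w=h(r,\xi)=O(r).
\]
These are the orbits ejected from the vertex. We define coordinates $(r,\xi,z)$ by $\theta=\Theta(r,\xi)$ and $w=h(r,\xi)+z$. We use them on the set $0\le r\le r_0$, $|z|\le1/2$, where $r_0>0$ is any sufficiently small number.

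The curves $z=0$, $\xi=\text{const}$ are orbits, and at $r=0$ we have $(\xi,z)=(\theta,w)$. Hence there are analytic matrices $\mathcal A,\mathcal B$ with
\begin{equation}\label{eq:D}
D\xi=\mathcal Az,\qquad Dz=-z+r\mathcal Bz,\qquad \mathcal Az\big|_{r=0}=\frac z{\sqrt{1-|z|^2}} .
\end{equation}

\begin{lemma}\label{lem:I}
Let $i\le n-s$ and $j=j_i$. There is an analytic function $I_i=p_i+r^{j+1}\phi(r,\xi,z)$ such that
\begin{equation}\label{eq:DI}
DI_i=r^{j+1}\Big[K_i(\xi,z)+O\big(r|z|^{j+1}+|z|^{j+2}\big)\Big].
\end{equation}
Here $K_i$ is a homogeneous polynomial of degree $j+1$ in $z$, and for $|u|=1$
\begin{equation}\label{eq:K}
K_i(x,u)=-\Res_{\psi=0}\frac{f_i(x-\psi u)}{\sin^{j+2}\psi}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:f}, $Dp_i=-r\,\partial_{\theta_i}V/p_r=r^{j+1}G$, where $G$ is analytic and $G|_{r=0}=-f_i(\xi)/\sqrt{1-|z|^2}$. Therefore
\[
DI_i=r^{j+1}\big[G+(D+j+1)\phi\big].
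\]
We seek $\phi=\phi_0+\dots+\phi_j$, with $\phi_l$ a homogeneous polynomial of degree $l$ in $z$. By~\eqref{eq:D}, the terms of degree $l$ in the bracket vanish if
\[
r\partial_r\phi_l+(j+1-l)\phi_l+r\big(\mathcal B(r,\xi,0)z\big)\cdot\partial_z\phi_l=G_l ,
\]
where $G_l$ is determined by $G$ and $\phi_0,\dots,\phi_{l-1}$. For $l\le j$ we have $j+1-l>0$. Theorem~\ref{th:BB}, applied to the coefficients of $\phi_l-G_l|_{r=0}/(j+1-l)$, gives an analytic solution. The bracket then vanishes to order $j+1$ in $z$, which proves~\eqref{eq:DI}.

To find $K_i$, restrict the bracket to the curve $r=0$, $\xi=x-\psi u$, $z=u\sin\psi$. On this curve $D=-\tan\psi\,\rmd/\rmd\psi$, so
\[
-\frac{f_i(x-\psi u)}{\cos\psi}-\tan\psi\,\frac{\rmd\phi}{\rmd\psi}+(j+1)\phi=K_i(x,u)\psi^{j+1}+O(\psi^{j+2}).
\]
Multiplying by $\cos\psi/\sin^{j+2}\psi$, we obtain
\[
-\frac{f_i(x-\psi u)}{\sin^{j+2}\psi}-\frac{\rmd}{\rmd\psi}\Big(\frac\phi{\sin^{j+1}\psi}\Big)=\frac{K_i(x,u)}\psi+O(1).
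\]
A derivative has no residue, and~\eqref{eq:K} follows.
\end{proof}

For $i>n-s$ put $I_i=p_i$, and let $I=(I_1,\dots,I_n)$. On $z=0$ we have $DI=0$, and $I$ vanishes at $r=0$. Hence $I=0$ on $z=0$. Since $p=r(h+z)$, we also have $\partial_zI=r\,\mathrm{Id}+O(r^2)$. Thus $(\xi,I)$ are analytic coordinates near $z=0$ on the section $r=r_0$, $p_r>0$. Let $\sigma^+(x,y)$ be the point of this section with $\xi=x$ and $I=y$. Using the time reversal $\iota(r,\theta,p_r,p)=(r,\theta,-p_r,-p)$, we define the incoming section by
\[
\sigma^-(x,y)=\iota\,\sigma^+(x,-y).
\]

\subsection{Passage near the vertex}

Fix $\theta_0\in\T$ and a unit vector $u$. Let $\gamma_\eps$ be the orbit which at $\tau=0$ passes through
\[
r=\eps,\qquad\theta=\theta_0,\qquad p_r=0,\qquad w=\sqrt{1-2V(\eps,\theta_0)}\,u .
\]
For $i\le n-s$ put
\begin{equation}\label{eq:Lam}
\Lambda_i(\theta_0,u)=K_i\big(\theta_0+\tfrac\pi2u,\,u\big)+K_i\big(\theta_0-\tfrac\pi2u,\,-u\big).
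\end{equation}

\begin{lemma}\label{lem:pass}
For small $\eps>0$, an arc of $\gamma_\eps$ contained in $0<r\le r_0$ joins a point $\sigma^-(X^-,Y^-)$ to a point $\sigma^+(X^+,Y^+)$. As $\eps\to0$,
\begin{gather}
X^\pm\to\theta_0\pm\tfrac\pi2u,\qquad Y^\pm/\eps\to u,\label{eq:XY}\\
Y_i^+-Y_i^-=\eps^{j_i+1}\log\frac1\eps\,\big(\Lambda_i(\theta_0,u)+o(1)\big),\qquad i\le n-s.\label{eq:dY}
\end{gather}
For $i>n-s$ we have $Y_i^+=Y_i^-$.
\end{lemma}

\begin{proof}
On each bounded interval of $\tau$, the orbit differs from~\eqref{eq:lim} by $O(\eps)$. The equation $r'=rp_r$ then gives $r=\eps\cosh\tau+O(\eps^2)$. Choose $\tau_1>0$ with $\cosh\tau_1=3$. At this time $r=r_1=3\eps+O(\eps^2)$ and $z=u/3+O(\eps)$.

If $r_0$ is small, \eqref{eq:D} shows that $|z|$ decreases from then on. So the orbit stays in our coordinate domain until it reaches $r=r_0$. The vector $q=rz$ satisfies
\[
\frac{\rmd q}{\rmd r}=\mathcal Bq,\qquad \frac{\rmd\xi}{\rmd r}=\frac{\mathcal Aq}{r^2},\qquad q(r_1)=\eps u+O(\eps^2).
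\]
Let $X^+=\xi(r_0)$. Uniformly for $r_1\le r\le r_0$, we get
\begin{equation}\label{eq:est}
q=\eps u+O(\eps r),\qquad z=O(\eps/r),\qquad \xi=X^++O(\eps/r).
\end{equation}
Evaluate the last estimate at a fixed time $\tau\ge\tau_1$. With a constant $C$ independent of $\tau$, it gives
\[
\limsup_{\eps\to0}\big|X^+-\theta_0-u\arctan(\sinh\tau)\big|\le\frac C{\cosh\tau}.
\]
Letting $\tau\to\infty$, we obtain $X^+\to\theta_0+\frac\pi2u$.

Now let $i\le n-s$ and $j=j_i$, and let $p^0=\eps u+O(\eps^2)$ be the value of $p$ at $\tau=0$. On $[0,\tau_1]$ we have $p_i'=-r\partial_{\theta_i}V=O(\eps^{j+1})$. Hence $I_i=p_i^0+O(\eps^{j+1})$ at $r=r_1$. Beyond $r_1$, we have $r^{j+1}K_i(\xi,z)=K_i(\xi,q)$, so \eqref{eq:DI} and~\eqref{eq:est} yield
\[
DI_i=\eps^{j+1}\big[K_i(X^+,u)+O(r+\eps/r)\big].
\]
The integral of $r+\eps/r$ against $\rmd r/r$ over $[r_1,r_0]$ is bounded. Therefore
\[
Y_i^+=p_i^0+\eps^{j+1}\log\frac1\eps\,\Big(K_i\big(\theta_0+\tfrac\pi2u,u\big)+o(1)\Big).
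\]
For $i>n-s$ we simply have $Y_i^+=p_i^0$.

The map $\iota$ sends the past of $\gamma_\eps$ to the future of the orbit with data $(\theta_0,-u)$. Applying what we have proved to that orbit gives $X^-\to\theta_0-\frac\pi2u$ and
\[
-Y_i^-=-p_i^0+\eps^{j+1}\log\frac1\eps\,\Big(K_i\big(\theta_0-\tfrac\pi2u,-u\big)+o(1)\Big),
\]
with $Y_i^-=p_i^0$ for $i>n-s$. These formulas imply~\eqref{eq:XY} and~\eqref{eq:dY}.
\end{proof}

\section{The nonintegrability proof}\label{sec:non}

Our main result for the system with gravity is the following.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $g\neq0$. For all values of the remaining parameters, every real-meromorphic first integral of~\eqref{eq:H} on $\mathcal P$ depends on $H$. Moreover, for every $E>0$ and all small $\delta>0$, every real-meromorphic first integral on the set $\{H=E,\ 0<\ell<\delta\}$ is constant.
\end{theorem}

We derive it from a statement about the general Hamiltonian~\eqref{eq:cone}. For $E>0$, take $\delta>0$ so small that $V$ is analytic and less than $E$ for $0\le r\le\delta$. Then
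\[
\mathcal S_E=\{H=E,\ 0<r<\delta\}\cong(0,\delta)\times\T\times S^n
\]
is a connected analytic manifold.

\begin{theorem}\label{th:cone}
Let $H$ be of the form~\eqref{eq:cone}, with $n\ge2$. Let $J_1,\dots,J_s$ be a basis of its Noether momenta.
\begin{enumerate}
\item[(a)] For every $E>0$, every real-meromorphic first integral on $\mathcal S_E$ depends on $J_1,\dots,J_s$. If $s=0$, it is constant.
\item[(b)] Every real-meromorphic first integral on a connected phase space that contains all points with small $r>0$ depends on $H,J_1,\dots,J_s$.
\end{enumerate}
\end{theorem}

\subsection{Independence of the logarithmic terms}

Write the characters of $\T$ as $e^{\rmi\nu\cdot\theta}$, with $\nu$ in a lattice $\Gamma^*$. We call a unit vector $u$ \emph{nonresonant} if
\[
\nu\cdot u\notin\Z\qquad\text{for all }\nu\in\Gamma^*\setminus\{0\}.
\]
Since $n\ge2$, almost every unit vector is nonresonant. This is the only use of that hypothesis. By the Kronecker--Weyl theorem, translation by $2\pi u$ is ergodic on $\T$ when $u$ is nonresonant.

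\begin{lemma}\label{lem:ind}
If $u$ is nonresonant, then the functions $\Lambda_i(\cdot,u)$, $i\le n-s$, are linearly independent.
\end{lemma}

\begin{proof}
Put
\[
\mu_j(\kappa)=\Res_{\psi=0}\frac{e^{-\rmi\kappa\psi}}{\sin^{j+2}\psi}.
\]
This is a polynomial in $\kappa$ with leading term $(-\rmi\kappa)^{j+1}/(j+1)!$. For $\kappa=-j,-j+2,\dots,j$, the function under the residue has period $\pi$ and decays as $|\operatorname{Im}\psi|\to\infty$. Integration around the strip $|\operatorname{Re}\psi|\le\pi/2$ shows that its residue is zero. These $j+1$ integers are therefore all the roots of $\mu_j$.

Let $j=j_i$ and $\kappa=\nu\cdot u$. We have $K_i(x,-u)=(-1)^{j+1}K_i(x,u)$. By~\eqref{eq:K} and~\eqref{eq:Lam}, the Fourier coefficients of $\Lambda_i(\cdot,u)$ are
\begin{equation}\label{eq:four}
\widehat\Lambda_i(\nu)=-\rmi\,\nu_i\,\widehat V_j(\nu)\,\mu_j(\kappa)\Big(e^{\rmi\pi\kappa/2}-(-1)^je^{-\rmi\pi\kappa/2}\Big).
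\end{equation}
For $\nu\ne0$ the last two factors are nonzero, because $\kappa\notin\Z$.

Consider a combination $\sum b_i\Lambda_i$ with $b\neq0$. Let $j$ be the smallest $j_i$ with $b_i\neq0$, and put $c=\sum_{j_i=j}b_ie_i$. Then $c\in C_j\setminus C_{j+1}$, so there is a $\nu$ with $(c\cdot\nu)\widehat V_j(\nu)\ne0$. If $j_i>j$, then $\partial_{\theta_i}V_j\equiv0$, and hence $\nu_i=0$. So only the terms with $j_i=j$ contribute to the $\nu$th coefficient of the combination. By~\eqref{eq:four}, this coefficient is a nonzero multiple of $(c\cdot\nu)\widehat V_j(\nu)$.
\end{proof}

\subsection{Elimination of the first integrals}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
(a) We normalize $E=1/2$ and use the coordinates of Sec.~\ref{sec:sys}. Let $F=P/Q$ be a first integral on $\mathcal S_E$. The radii $r_0$ for which $Q$ vanishes on the whole hypersurface $r=r_0$ form a discrete subset of $(0,\delta)$. We choose a small $r_0$ outside it. This hypersurface is connected, so $Q\circ\sigma^\pm\not\equiv0$.

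\medskip\noindent\textbf{Step 1. Expansion.}
Put $F^\pm=F\circ\sigma^\pm$. Let $Q_0^\pm(x,y)$ be the lowest nonzero homogeneous term of the Taylor series of $Q\circ\sigma^\pm$ in $y$. Near each point with $Q_0^\pm(x,y)\ne0$, the function $F^\pm(x,\eps y)$ times a fixed power of $\eps$ is analytic in $(x,y,\eps)$ at $\eps=0$. So there are locally uniformly convergent expansions
\begin{equation}\label{eq:exp}
F^\pm(x,\eps y)=\sum_{k\ge k_0}\eps^kR_k^\pm(x,y),\qquad k_0\in\Z .
\end{equation}
Each $R_k^\pm$ is a polynomial in $y$, with coefficients analytic on $\T$, divided by a power of $Q_0^\pm$. It satisfies $R_k^\pm(x,\lambda y)=\lambda^kR_k^\pm(x,y)$ for all real $\lambda\neq0$, including negative $\lambda$. We set $R_k^\pm=0$ for $k<k_0$.

Let $U$ be the set of nonresonant $u$ for which neither of $Q_0^\pm(\cdot,u)$ vanishes identically. It has full measure in the sphere, and $U=-U$. Fix $u\in U$. For almost every $\theta_0$ we have $Q_0^\pm(\theta_0\pm\frac\pi2u,u)\neq0$. For such $\theta_0$ and small $\eps$, the denominator $Q$ is nonzero at both ends of the arc in Lemma~\ref{lem:pass}. Hence
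\begin{equation}\label{eq:match}
F^+(X^+,Y^+)=F^-(X^-,Y^-).
\end{equation}

We prove the following two assertions by induction on $N\ge k_0$.
\begin{enumerate}
\item[(i)] For $k<N$, the functions $R_k^+$ and $R_k^-$ equal one function $R_k(y)$ that is independent of $x$.
\item[(ii)] $\partial_{y_i}R_k\equiv0$ whenever $i\le n-s$ and $k+j_i<N$.
\end{enumerate}
They are trivial for $N=k_0$. Suppose that they hold for $N$. Substituting~\eqref{eq:exp} into~\eqref{eq:match} and using~\eqref{eq:XY}, we get
\begin{equation}\label{eq:key}
\sum_{k<N}\big[R_k(Y^+)-R_k(Y^-)\big]
+\eps^N\Big[R_N^+\big(\theta_0+\tfrac\pi2u,u\big)-R_N^-\big(\theta_0-\tfrac\pi2u,u\big)+o(1)\Big]=0 .
\end{equation}
Each $R_k$ in this finite sum is analytic near $u$ and homogeneous of degree $k$. The mean value theorem and~\eqref{eq:dY} give
\begin{equation}\label{eq:mv}
R_k(Y^+)-R_k(Y^-)=\log\frac1\eps\,\sum_i\eps^{k+j_i}\big(\partial_{y_i}R_k(u)\,\Lambda_i(\theta_0,u)+o(1)\big).
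\end{equation}
Here the sum runs only over those $i\le n-s$ for which $\partial_{y_i}R_k\not\equiv0$. By (ii), all its exponents satisfy $k+j_i\ge N$.

\medskip\noindent\textbf{Step 2. The order $\eps^N\log(1/\eps)$.}
Divide~\eqref{eq:key} by $\eps^N\log(1/\eps)$ and let $\eps\to0$. We obtain
\[
\sum_{i\le n-s}\partial_{y_i}R_{N-j_i}(u)\,\Lambda_i(\theta_0,u)=0
\]
for almost every $\theta_0$, and by continuity for all $\theta_0$. By Lemma~\ref{lem:ind}, $\partial_{y_i}R_{N-j_i}(u)=0$ for each $i\le n-s$ and each $u\in U$. These functions are rational and homogeneous, so they vanish identically. This is (ii) for $N+1$.

\medskip\noindent\textbf{Step 3. The order $\eps^N$.}
By Step 2, all exponents in~\eqref{eq:mv} are at least $N+1$. The first sum in~\eqref{eq:key} is therefore $o(\eps^N)$. It follows that, for $u\in U$ and almost every $x$,
\[
R_N^-(x,u)=R_N^+(x+\pi u,u).
\]
Replace $u$ by $-u$ and cancel the factor $(-1)^N$. This gives
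\[
R_N^-(x,u)=R_N^+(x-\pi u,u).
\]
Thus $R_N^+(\cdot,u)$ is invariant almost everywhere under translation by $2\pi u$. By ergodicity it is constant, and $R_N^-(\cdot,u)$ is the same constant. This holds for almost every $u$. By analyticity and homogeneity, $R_N^+=R_N^-$ is independent of $x$. This is (i) for $N+1$, and the induction is complete.

\medskip\noindent\textbf{Step 4. Conclusion.}
Every $R_k^+$ is now a function of $y_{n-s+1},\dots,y_n$ alone. By~\eqref{eq:exp}, so is $F^+$ on some open subset of the section. These coordinates are the Noether momenta, and the section is transverse to the flow. Hence $F$ is a function of $J_1,\dots,J_s$ on an open subset of $\mathcal S_E$. The analytic form $Q^2\,\rmd F\wedge\rmd J_1\wedge\dots\wedge\rmd J_s$ vanishes there, and so it vanishes on all of $\mathcal S_E$. If $s=0$, then $P-cQ$ vanishes on an open set for some constant $c$, so $F=c$.

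\medskip\noindent
(b) Take $\delta$ with $V<1$ for $r\le\delta$. The levels $\mathcal S_E$ with $E>1$ fill an open set, and $Q$ vanishes identically on at most countably many of them. By (a), the analytic form $Q^2\,\rmd F\wedge\rmd H\wedge\rmd J_1\wedge\dots\wedge\rmd J_s$ vanishes at all points of the other levels. Hence it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The springs contribute only terms of order $\ell^2$ to $V$. So $V_1$ is a nonzero multiple of $M-\sum m_i\cos\vartheta_i$. The functions $\sin\vartheta_i$ are linearly independent, which gives $C_2=0$ and $s=0$. Theorem~\ref{th:cone} now applies.
\end{proof}

\begin{remark}
The cases~\eqref{eq:exc} can also be excluded in the complex setting of~\cite{Sz}, where the integrals need not be periodic in the angles. It suffices to turn one pendulum upside down. Let $n=2$, $g\ne0$, $k_1=k_2=0$ and $M>m_1+m_2$. The system has the solution
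\[
\vartheta=0,\qquad\varphi=\pi,\qquad\ell=\frac\alpha2(1-t^2),\qquad\alpha=\frac{g(M-m_1+m_2)}{M_t}.
\]
The variation $\Phi$ of $\varphi$ satisfies $\frac{\rmd}{\rmd t}(\ell^2\dot\Phi)=g\ell\Phi$. For $Z=\ell\Phi$ this reads
\[
(1-t^2)\ddot Z=\beta Z,\qquad \beta=\frac{4m_1}{M-m_1+m_2}>0 .
\]
In the variable $t^2$ this equation is hypergeometric, with exponent differences $\frac12$, $1$ and $\rho=\frac12\sqrt{1-4\beta}$. By Kimura's theorem (\cite{Ki}, reproduced in~\cite{Sz}), the identity component of its Galois group can be solvable only if $\rho\in\frac12+\Z$. This is impossible, since $\rho^2<\frac14$. The Morales--Ramis theorem~\cite{MR} requires an Abelian identity component for Liouville integrability, so the system is not integrable. Unlike Theorem~\ref{th:main}, this argument does not exclude a single additional integral.
\end{remark}

\section{Coupled pendulums without gravity}\label{sec:zero}

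Consider the graph whose vertices are the bobs and whose edges are the springs with $k_{ij}>0$. We call a connected component $\mathcal C$ \emph{free} if all its bobs hang from the same point. In particular, an isolated bob is a free component. To each free component we attach its angular momentum $J_{\mathcal C}=\sum_{i\in\mathcal C}p_{\vartheta_i}$.

\begin{theorem}\label{th:zero}
Let $n\ge2$ and $g=0$. The functions $H$ and $J_{\mathcal C}$, with $\mathcal C$ free, are independent commuting first integrals of~\eqref{eq:H}. Every real-meromorphic first integral on $\mathcal P$ depends on them.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:cone}, it is enough to find the vectors $c$ for which all shifts $\vartheta\mapsto\vartheta+\lambda c$ preserve $V$. The coefficient of $\ell^2$ in $V$ is
\[
\frac{k_1}2+\sum_{\substack{i<j\\a_i=a_j}}k_{ij}\big(1-\cos(\vartheta_i-\vartheta_j)\big)+\sum_{\substack{i<j\\a_i\ne a_j}}\frac{k_{ij}}2(\sin\vartheta_i-\sin\vartheta_j)^2 .
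\]
The harmonics $\vartheta_i\pm\vartheta_j$ can come only from the spring joining $i$ and $j$. The harmonic $\vartheta_i-\vartheta_j$ is present for every edge, which forces $c_i=c_j$. For an edge with $a_i\ne a_j$, the harmonic $\vartheta_i+\vartheta_j$ is present too, which forces $c_i=c_j=0$. Thus $c$ is constant on every component and zero on those that are not free.

Conversely, rotating a free component about its pulley preserves all the lengths $d_{ij}$ that occur in $V$. So the $J_{\mathcal C}$ form a basis of the Noether momenta. They commute with each other and with $H$. They are independent of $H$ because they do not contain $p_\ell$.
\end{proof}

Liouville integrability requires $n+1$ independent integrals. By Theorems~\ref{th:main} and~\ref{th:zero}, it holds exactly when $g=0$ and all $k_{ij}=0$. There are never more than $n+1$ independent real-meromorphic integrals. Table~\ref{tab} gives the result for the model of~\cite{Sz}.

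\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Parameters & Every integral depends on & Liouville integrable\\
\midrule
$g\ne0$ & $H$ & no\\
$g=0$, $k_2>0$, $a\neq0$ & $H$ & no\\
$g=0$, $k_2>0$, $a=0$ & $H,\ p_\vartheta+p_\varphi$ & no\\
$g=0$, $k_2=0$ & $H,\ p_\vartheta,\ p_\varphi$ & yes\\
\bottomrule
\end{tabular}
\caption{Real-meromorphic first integrals of two coupled pendulums, for all $M\ge0$, $m_1,m_2>0$ and $k_1\ge0$.}\label{tab}
\end{table}

The integrable and superintegrable cases of~\cite{Sz} belong to the third row. They concern the reduced system on the single level $p_\vartheta+p_\varphi=0$, with $(m_1+m_2)M_t=4m_1m_2$, that is, with $M=0$ and $m_1=m_2$. Theorem~\ref{th:zero} shows that their additional integrals do not extend to real-meromorphic integrals of the full system.

\section{Summary and conclusions}\label{sec:sum}

The variable-length coupled pendulums have no real-meromorphic first integrals beyond those given by the energy and the rotational symmetries. With gravity there are no such symmetries, so the energy is the only integral, and no mass ratio is exceptional. The obstruction is present on every positive energy level, in an arbitrarily small neighbourhood of the pulleys. If $g>0$ and $M>\sum m_i$, then $H>0$ on $\mathcal P$, so this covers every energy level.

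Theorem~\ref{th:cone} also applies to other rest lengths, to nonlinear analytic springs, and to integrals defined on a finite cover of the torus. The hypothesis $n\ge2$ cannot be dropped, as the integrable Atwood machine~\cite{Tu} shows.

The theorems concern first integrals only, and they do not prove the hyperchaos observed numerically in~\cite{Sz}. They also say nothing about integrals that exist only on a single level $H=E\le0$, or only on a single level of a Noether momentum.

\section{Appendix. The Briot--Bouquet theorem}

We use the following classical result, see~\cite{Hi} for the scalar case. We include the proof because we need analytic dependence on a parameter.

\begin{theorem}\label{th:BB}
Let $\Psi(r,Z,\xi)\in\R^d$ be real-analytic near $\{0\}\times\{0\}\times\T$, with $\Psi(0,0,\xi)=0$. Suppose that $L=\partial_Z\Psi(0,0,\xi)$ is a constant matrix with no positive integer eigenvalue. Then the equation $r\partial_rZ=\Psi(r,Z,\xi)$ has a solution that is real-analytic near $\{0\}\times\T$ and satisfies $Z(0,\xi)=0$.
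\end{theorem}

\begin{proof}
Fix a small complex neighbourhood of $\T$. Consider series $Z=\sum_{l\ge1}Z_l(\xi)r^l$ whose coefficients are bounded and holomorphic there, and real on $\T$. Give them the norm $\sum_l\varrho^l\sup|Z_l|$, which is submultiplicative on scalar series. The matrices $(l-L)^{-1}$, $l\ge1$, are uniformly bounded. So $(r\partial_r-L)^{-1}$ is bounded independently of $\varrho$.

We have $\Psi-LZ=O(|r|+|Z|^2)$. Hence, on the ball of small radius $\eta$, the map
\[
Z\mapsto(r\partial_r-L)^{-1}(\Psi-LZ)
\]
has values of norm at most $C(\varrho+\eta^2)$ and Lipschitz constant at most $C(\varrho+\eta)$. For $\eta=2C\varrho$ and small $\varrho$, it is a contraction of this ball. Its fixed point is the required solution.
\end{proof}

\end{document}
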